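\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dt}{\,\mathrm{d}t}

\title{A Two-Point Proof of the Bias-Accuracy-Privacy Trilemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kamath, Mouzakis, Regehr, Singhal, Steinke, and Ullman showed that a differentially private mean estimator cannot have both small bias and small error on every distribution of bounded variance. Their two proofs rest on fingerprinting and on privacy amplification by shuffling. We give a one-page proof from the definition of privacy. It compares the output on the all-zeros dataset with the output on a sample containing rare outliers, and it recovers the most general form of their theorem with the same constants.

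The shorter proof also gives a stronger bound. It closes the gap that they left open between the upper and lower bounds for estimators with very small bias.
\end{abstract}

\section{Introduction}

A private estimator has to limit the influence of each individual in its sample. The mean of a heavy-tailed population, however, can owe a noticeable part of its value to a few individuals with extreme data. An estimator that discounts those individuals is biased, and one that counts them in full needs a great deal of noise to hide them.

Kamath, Mouzakis, Regehr, Singhal, Steinke, and Ullman~\cite{KMRSSU25} turned this tension into a theorem, the \emph{bias-accuracy-privacy trilemma}. In this work, we show that the theorem follows from looking at just two populations: one in which everybody has value zero, and one in which a small fraction have been replaced by outliers.

\subsection{Differential Privacy}

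\begin{defn}[Differential Privacy (DP)~\cite{DMNS06}]
Let $\eps,\delta\ge0$. A randomized algorithm $M:\R^n\to\R$ is \emph{$(\eps,\delta)$-DP} if
\[
 \Pr[M(x)\in S]\le e^\eps\Pr[M(x')\in S]+\delta
\]
whenever $S\subseteq\R$ is measurable and $x,x'\in\R^n$ differ in one entry.
\end{defn}

For $\lambda>1$, let $\cP_\lambda$ be the class of distributions $P$ on $\R$ with mean $\mu(P)\in[0,1]$ and $\E_{X\gets P}|X-\mu(P)|^\lambda\le1$. We say that $M$ has \emph{bias at most $\beta$}, or \emph{mean squared error (MSE) at most $\alpha^2$}, on $\cP_\lambda$ if every $P\in\cP_\lambda$ satisfies, respectively,
\[
 \bigl|\E[M(X)]-\mu(P)\bigr|\le\beta
 \qquad\text{or}\qquad
 \E\bigl[(M(X)-\mu(P))^2\bigr]\le\alpha^2 .
\]
Here the expectations are over the i.i.d.\ sample $X\gets P^n$ and the randomness of $M$.

\subsection{Contributions}

Our main contribution is a short, self-contained proof of the trilemma, given in Section~\ref{sec:proof}. It establishes one inequality (Theorem~\ref{thm:general}), from which we read off both the bounded-variance trilemma (Theorem~\ref{thm:main}) and the general tradeoff of~\cite{KMRSSU25} (Corollary~\ref{cor:kmrssu}). The latter allows any moment $\lambda>1$, any privacy parameters, and estimators of infinite variance.

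As a by-product, we obtain the optimal dependence on $n$ and $\delta$, which was posed as an open problem in the discussion section of~\cite{KMRSSU25}. This is the subject of Section~\ref{sec:tight}.

\subsection{Overview of Results}

The main theorem of~\cite{KMRSSU25} concerns an $(\eps,\delta)$-DP estimator, with $0<\delta\le\eps^2/200\le1$, that has bias at most $\beta\le1/100$ and MSE at most $\alpha^2$ on $\cP_2$. Its conclusion is
\begin{equation}\label{eq:old}
 \alpha^2\ge\Omega\left(\min\left\{\frac1{n^2\eps^2\beta^2},\ \frac1{n^2\eps\sqrt\delta}\right\}\right).
\end{equation}
We prove the following.

\begin{thm}[Sharp Bias-Accuracy-Privacy Trilemma]\label{thm:main}
Let $\eps,\delta\ge0$. Suppose that $M:\R^n\to\R$ is $(\eps,\delta)$-DP and has bias at most $\beta\le1/16$ and MSE at most $\alpha^2<\infty$ on $\cP_2$. Then
\[
 \alpha\cdot\left(256\,n\beta\,(e^\eps-1+\delta)+16\sqrt{n\delta}\right)\ge1 .
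\]
\end{thm}

To compare the two statements, assume $0<\delta\le\eps^2/200\le1$. Then $e^\eps-1+\delta=O(\eps)$, so Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:new}
 \alpha^2\ge\Omega\left(\min\left\{\frac1{n^2\eps^2\beta^2},\ \frac1{n\delta}\right\}\right).
\end{equation}
This implies \eqref{eq:old}, because $\sqrt\delta\le n\eps$. Each term in \eqref{eq:new} corresponds to a known estimator, and the optimal error is now determined up to absolute constants.

\begin{thm}[Optimal MSE Under a Bias Constraint]\label{thm:tight}
Let $0<\delta\le\eps\le1$ and $0\le\beta\le1/16$. Among $(\eps,\delta)$-DP estimators with bias at most $\beta$ on $\cP_2$, the best achievable MSE on $\cP_2$ is
\[
 \Theta\left(\frac1{n\eps}+\min\left\{\frac1{n^2\eps^2\beta^2},\ \frac1{n\delta}\right\}\right),
\]
where $1/0$ is read as $\infty$.
\end{thm}

\subsection{Our Techniques}

\paragraph{Comparing Two Outputs (Theorem~\ref{thm:general}, \S\ref{sec:proof}).}
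Let $Y$ be the output on the all-zeros dataset. Let $Z$ be the output when each entry is independently replaced by a large value $v$ with probability $p$. Making the replacements one at a time shows that the probability of any event changes by at most a relative amount $\eta=np(e^\eps-1)$ plus an additive amount $\zeta=np\delta$.

Small bias forces $\E Z-\E Y$ to be nearly the gap $\mu=pv$ between the two population means. On the other hand,
\[
 \E Z-\E Y=\int_{-\infty}^{\infty}\bigl(\Pr[Z>t]-\Pr[Y>t]\bigr)\dt .
\]
If $\eta+\zeta\le1/2$, the thresholds $t\in[0,\mu]$ supply at most half of $\mu$. The remainder has to come from $t<0$ and $t>\mu$, and there the integrand is controlled by the probability of a large estimation error. So the error must be large. If $\eta+\zeta>1/2$, we make the outliers rarer and use the interval $[0,\mu]$ alone.

\paragraph{Where the Improvement Comes From (Theorem~\ref{thm:tight}, \S\ref{sec:tight}).}
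The fingerprinting proof pays for $\delta$ separately at each of the $n$ entries, at a total cost of order $n\sqrt\delta\cdot\alpha$. We add up the contributions of the entries before integrating over $t$, and pay only $\sqrt{np\delta}\cdot\alpha$.

\subsection{Related Work}

The only earlier proofs of the trilemma that we know of are the two in~\cite{KMRSSU25}. The first uses fingerprinting~\cite{BUV14,SU17}. It differentiates the expected output along a Bernoulli family, averages over a tailored prior, and bounds the correlation of the output with each entry by resampling that entry. The second combines amplification by shuffling~\cite{FMT21} with an existing minimax bound~\cite{KSU20}, and gives a weaker conclusion. We use none of these steps. We do take from~\cite{KMRSSU25} the scaled Bernoulli distributions, the use of tail integrals, and the truncated error measure called $R$ below.

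Two-point arguments are standard for private estimation without a bias constraint. Barber and Duchi~\cite{BD14} combined Le Cam's method with a contraction inequality for total variation distance to bound the error of heavy-tailed mean estimation; see also~\cite{KSU20,ASZ21}. Case~2 of our proof is their argument. Our Lemma~\ref{lem:hybrid} is a variant of a lemma of Karwa and Vadhan~\cite[Lemma~6.1]{KV18}, and can be viewed as amplification by subsampling~\cite{KLNRS11} followed by group privacy. We prove it directly, in a form that is linear in the parameters.

Bounding variance from below through a change of expectation goes back to Hammersley~\cite{Ham50} and Chapman and Robbins~\cite{CR51}. Derumigny and Schmidt-Hieber~\cite{DS23a,DS23b} developed it into a general method for non-private tradeoffs between bias and variance or absolute deviation. Closest to our approach is the work of Nikolov and Tang~\cite{NT24}, who adapt the Hammersley--Chapman--Robbins bound to $(\eps,\delta)$-DP and also obtain a dichotomy involving $1/\sqrt\delta$. They treat exactly unbiased mechanisms on bounded domains, and compare neighboring datasets or distributions within total variation distance $1/n$. What is new here is the two-point treatment of a positive bias allowance, and the sharp bound that results.

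\section{The Bias-Accuracy-Privacy Trilemma}\label{sec:trilemma}

We state the general inequality and draw its consequences first. Its proof, in Section~\ref{sec:proof}, does not depend on them.

\subsection{The General Tradeoff and Its Corollaries}

Fix $M$ and $\lambda>1$. For $P\in\cP_\lambda$ and $s,t\ge0$, define
\[
 T_P(t):=\Pr_{X\gets P^n,\,M}\bigl[|M(X)-\mu(P)|>t\bigr],
 \qquad
 R(s):=\sup_{P\in\cP_\lambda}\int_0^\infty\min\{s,T_P(t)\}\dt .
\]
Then $A:=R(1)$ is the worst-case mean absolute error of $M$.

\begin{thm}[General Tradeoff]\label{thm:general}
Let $M:\R^n\to\R$ be $(\eps,\delta)$-DP, with $A<\infty$ and bias at most $\beta$ on $\cP_\lambda$. Let $\gamma\in(0,1]$ satisfy $\gamma\ge16\beta$, and set
\[
 p:=\gamma^{\lambda/(\lambda-1)},\qquad \eta:=np(e^\eps-1),\qquad \zeta:=np\delta .
\]
Then
\[
 \frac\gamma{16}\le\eta A+\max\{\zeta A,\ R(\zeta)\}.
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:general}]
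Suppose that $M$ has MSE at most $\alpha^2$ on $\cP_\lambda$, and write $W=|M(X)-\mu(P)|$. For any $c>0$, the inequality $\max\{w-c,0\}\le w^2/(4c)$ gives
\[
 \int_0^\infty\min\{s,T_P(t)\}\dt\le cs+\E[\max\{W-c,0\}]\le cs+\frac{\alpha^2}{4c}.
\]
Optimizing over $c$ shows that $R(s)\le\alpha\sqrt s$, and in particular $A\le\alpha$. Hence Theorem~\ref{thm:general} yields
\begin{equation}\label{eq:mse}
 \gamma/16\le\alpha\cdot\bigl(\eta+\zeta+\sqrt\zeta\bigr).
\end{equation}
For $\lambda=2$ we have $p=\gamma^2$, so this reads $1\le16\alpha\bigl(n\gamma(e^\eps-1+\delta)+\sqrt{n\delta}\bigr)$. Take $\gamma=16\beta$, or let $\gamma\to0$ if $\beta=0$.
\end{proof}

The next statement is the general theorem of~\cite[\S2.1]{KMRSSU25}, with the restriction $\gamma\le1/5$ relaxed to $\gamma\le1$.

\begin{cor}[The Tradeoff of Kamath et al.]\label{cor:kmrssu}
Let $\eps,\delta,\beta,\alpha,\tau\ge0$ and $\lambda>1$. Let $M:\R^n\to\R$ be $(\eps,\delta)$-DP with bias at most $\beta$ on $\cP_\lambda$, and suppose that $A\le\alpha$ and $R(\delta)\le\alpha\tau$. Then every $\gamma\in(0,1]$ with $\gamma\ge16\beta$ satisfies
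\[
 \alpha\cdot\left(32n\sinh(\eps)\,\gamma^{1/(\lambda-1)}+16n\tau\gamma^{-1}\right)\ge1 .
\]
\end{cor}

\begin{proof}
Replacing $\delta$ by $\min\{\delta,1\}$ preserves the hypotheses, so assume $\delta\le1$. Since $\zeta\le n\delta$, both $\zeta x$ and $\min\{\zeta,x\}$ are at most $n\min\{\delta,x\}$ for $x\in[0,1]$. Integrating with $x=T_P(t)$ gives $\max\{\zeta A,R(\zeta)\}\le nR(\delta)\le n\alpha\tau$. Also $\eta\le2np\sinh(\eps)$. Substitute these bounds into Theorem~\ref{thm:general} and multiply by $16/\gamma$.
\end{proof}

The explicit MSE bounds in~\cite[\S2.1]{KMRSSU25} are special cases. If the MSE is at most $\alpha^2$, then we may take $\tau=\sqrt\delta$, as shown above. Choose
\[
 \gamma=\max\left\{16\beta,\ \left(\frac{(\lambda-1)\sqrt\delta}{2\sinh(\eps)}\right)^{1-1/\lambda}\right\}.
\]
Provided that $\gamma\in(0,1]$, Corollary~\ref{cor:kmrssu} gives $\alpha\ge\bigl(32n\sinh(\eps)\frac{\lambda}{\lambda-1}\gamma^{1/(\lambda-1)}\bigr)^{-1}$. Their statement for $\lambda=2$ also records the non-private bound $\alpha^2\ge1/(6(n+2))$. That bound is classical: Bernoulli distributions lie in $\cP_\lambda$, and the minimax MSE for a Bernoulli mean from $n$ samples is $1/(4(\sqrt n+1)^2)\ge1/(6(n+2))$~\cite{HL50}.

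\subsection{Negative Result via Two Distributions}\label{sec:proof}

Fix $v>0$. For $q\in[0,1]$, let $P_q$ put mass $q$ on $v$ and mass $1-q$ on $0$. Privacy enters only through the following lemma.

\begin{lem}[Inserting Rare Outliers]\label{lem:hybrid}
Let $M$ be $(\eps,\delta)$-DP. Let $Y=M(0,\dots,0)$, and let $Z=M(X)$ for $X\gets P_q^n$. For a measurable set $S$, let $m=\max\{\Pr[Y\in S],\Pr[Z\in S]\}$. Then
\[
 \bigl|\Pr[Z\in S]-\Pr[Y\in S]\bigr|\le nq\bigl((e^\eps-1)m+\delta\bigr).
\]
\end{lem}

\begin{proof}
Let $a_i:=\Pr[M(X_1,\dots,X_i,0,\dots,0)\in S]$, so that $a_0=\Pr[Y\in S]$ and $a_n=\Pr[Z\in S]$. Let $a_i'$ be the same probability with $X_i$ set to $v$. Privacy gives
\[
 |a_i'-a_{i-1}|\le(e^\eps-1)\min\{a_{i-1},a_i'\}+\delta .
\]
Since $a_i=(1-q)a_{i-1}+qa_i'$ lies between $a_{i-1}$ and $a_i'$, it follows that
\[
 |a_i-a_{i-1}|\le q\bigl((e^\eps-1)\min\{a_{i-1},a_i\}+\delta\bigr).
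\]
So each step of the capped sequence $\min\{a_i,m\}$ has size at most $q((e^\eps-1)m+\delta)$, because a step is zero if both $a_{i-1}$ and $a_i$ exceed $m$. The capped sequence goes from $a_0$ to $a_n$ in $n$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Set $v:=\gamma/(2p)$. For every $q\in[0,p]$ we have $P_q\in\cP_\lambda$. Indeed, its mean is $qv\le1/2$, and its $\lambda$-th absolute central moment is at most $qv^\lambda+(qv)^\lambda\le2pv^\lambda=2^{1-\lambda}\le1$.

Take $q:=p/\max\{1,2(\eta+\zeta)\}$ and $\mu:=qv$. Let $Y$ and $Z$ be as in Lemma~\ref{lem:hybrid}, so that $\E|Y|\le A$ and $\E|Z-\mu|\le A$. Define
\[
 D(t):=\Pr[Z>t]-\Pr[Y>t]=\Pr[Y\le t]-\Pr[Z\le t].
\]
By the lemma and the choice of $q$,
\begin{equation}\label{eq:half}
 D(t)\le nq(e^\eps-1+\delta)\le1/2\qquad\text{for all }t.
\end{equation}

\emph{Case 1: $\eta+\zeta\le1/2$.} Here $q=p$ and $\mu=\gamma/2$. If one of $Y,Z$ gives an event probability $x$ and the other gives it probability $y$, then the lemma implies
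\[
 x-y\le\min\{x,\ \eta x+\zeta\}\le\phi(x),\qquad\text{where }\phi(x):=\eta x+\min\{\zeta,x\}.
\]
The function $\phi$ is nondecreasing. Therefore, for almost every $t>0$,
\[
 D(\mu+t)\le\phi\bigl(\Pr[Z>\mu+t]\bigr)\le\phi\bigl(T_{P_q}(t)\bigr),
 \qquad
 D(-t)\le\phi\bigl(\Pr[Y\le-t]\bigr)\le\phi\bigl(T_{P_0}(t)\bigr).
\]
Each right-hand side integrates over $t>0$ to at most $\eta A+R(\zeta)$. Using \eqref{eq:half} on $[0,\mu]$, and the bias assumption at $P_0$ and $P_q$, we get
\[
 \mu-2\beta\le\E Z-\E Y=\int_{-\infty}^\infty D(t)\dt\le\frac\mu2+2\bigl(\eta A+R(\zeta)\bigr).
\]
Since $\mu/2-2\beta\ge\gamma/8$, this gives $\gamma/16\le\eta A+R(\zeta)$.

\emph{Case 2: $\eta+\zeta>1/2$.} Here $\mu=\gamma/(4(\eta+\zeta))$. By \eqref{eq:half},
\[
 \frac\mu2\le\int_0^\mu\bigl(1-D(t)\bigr)\dt=\int_0^\mu\bigl(\Pr[Y>t]+\Pr[Z\le t]\bigr)\dt\le\E|Y|+\E|Z-\mu|\le2A .
\]
This gives $\gamma/16\le\eta A+\zeta A$.
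\end{proof}

\section{Tightness of the Trilemma}\label{sec:tight}

This section is not needed for the trilemma itself. It shows that the lower bounds match the estimators analyzed in~\cite[\S3]{KMRSSU25}. Throughout, $0<\delta\le\eps\le1$, so that $e^\eps-1+\delta\le3\eps$.

\subsection{Bounded Variance}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
For the lower bound, Theorem~\ref{thm:main} gives \eqref{eq:new}. The bias is also at most $\alpha$, so we can apply that theorem again with $\min\{\alpha,\beta\}$ in place of $\beta$. This gives $1\le768n\eps\alpha^2+16\alpha\sqrt{n\eps}$, and hence $\alpha^2\ge\Omega(1/(n\eps))$.

For the upper bound, use the better of two standard estimators.

The first, for $\beta>0$, is the noisy clipped mean. Let $b=\min\{\beta,(n\eps)^{-1/2}\}$. Clip each sample to $[-1/b,1+1/b]$, average, and add Laplace noise of scale $3/(n\eps b)$. The interval has length at most $3/b$, so this is $(\eps,0)$-DP~\cite{DMNS06}. Clipping moves a sample $X_i$ only if $|X_i-\mu(P)|>1/b$, and then by at most $|X_i-\mu(P)|\le b(X_i-\mu(P))^2$. Thus the bias is at most $b\le\beta$. Clipping does not increase variance, so the MSE is at most
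\[
 b^2+\frac1n+\frac{18}{n^2\eps^2b^2}=O\left(\frac1{n\eps}+\frac1{n^2\eps^2\beta^2}\right).
\]

The second is the ``name-and-shame'' estimator $\frac1{n\delta}\sum_i\xi_iX_i$, where the $\xi_i$ are independent Bernoulli$(\delta)$ variables. It ignores any given entry with probability $1-\delta$, so it is $(0,\delta)$-DP. It is unbiased, and its variance is at most $\E[X_1^2]/(n\delta)\le2/(n\delta)$.
\end{proof}

\subsection{Higher Moments}

\begin{prop}[Nearly Unbiased Estimation with Higher Moments]\label{prop:higher}
Let $\lambda>2$, and suppose that $p:=\delta/(n\eps^2)\le1$. If $M$ is $(\eps,\delta)$-DP, with bias at most $p^{1-1/\lambda}/16$ and MSE at most $\alpha^2$ on $\cP_\lambda$, then
\[
 \alpha^2\ge\frac{1}{64^2\,n^2\eps^2}\left(\frac{n\eps^2}\delta\right)^{2/\lambda}.
\]
\end{prop}

\begin{proof}
Apply \eqref{eq:mse} with $\gamma=p^{1-1/\lambda}$. We have $\eta+\zeta\le3np\eps$ and $\sqrt\zeta=np\eps$, so $p^{1-1/\lambda}\le64np\eps\alpha$.
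\end{proof}

For these parameters, \cite[\S3.2]{KMRSSU25} gives an unbiased $(\eps,\delta)$-DP estimator whose MSE on $\cP_\lambda$ is $O\bigl(1/n+(n\eps)^{-2}(n\eps^2/\delta)^{2/\lambda}\bigr)$. Proposition~\ref{prop:higher} and the non-private bound $\Omega(1/n)$ show that it is optimal. At $\lambda=4$ the second term is $1/(n^{3/2}\eps\sqrt\delta)$, which exceeds the second term of \eqref{eq:old} by the factor $\sqrt n$ that was in question in~\cite{KMRSSU25}. That factor is therefore necessary.

\section*{Discussion and Future Work}

For bounded variance and $0<\delta\le\eps\le1$, the two regimes of the trilemma meet at $\delta\approx n\eps^2\beta^2$. Below this threshold the noisy clipped mean is optimal, and above it name-and-shame is. We have not tried to optimize constants. It would be interesting to know how much of the tradeoff in higher dimensions can be reached by a comparison this simple.

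\end{document}
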